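\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Sheaves on $\PP^2$ with many sections]{A short proof of the classification of sheaves on $\PP^2$ with many sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Huizenga and Raha found an upper bound $\beta$ for the number of sections of a semistable sheaf $E$ on $\PP^2$, and classified the sheaves that miss it by at most $\alpha=\lfloor\mu(E)\rfloor+1$. We give a short proof of the bound and the classification together. The difference $\beta-h^0(E)$ is a sum of $\alpha$ nonnegative integers, and $E$ is Castelnuovo--Mumford regular as soon as one of them is zero.

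We also shorten the proof of their theorem on the nonemptiness, irreducibility and dimension of the corresponding Brill--Noether loci. The argument makes their hypothesis $\chi\ll0$ explicit and removes the slope restriction from their dimension formula.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a curve, Clifford's theorem bounds the number of sections of a special line bundle, and Brill--Noether theory describes the loci where this number jumps. The same questions arise for moduli spaces of sheaves on a surface. On $\PP^2$, G\"ottsche and Hirschowitz \cite{GH} computed the cohomology of a general stable bundle, and Gould, Lee and Liu \cite{GLL} showed that the jumping loci can be reducible. Coskun, Huizenga and Raha \cite{CHR} settled the range where the number of sections is close to the largest possible. The purpose of this paper is to give simpler proofs of their main theorems.

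\subsection{The bound and sheaves of small deficiency}
Given a rank $r$ and a slope $\mu=c_1/r\geq0$, put
\[
\alpha=\lfloor\mu\rfloor+1,\qquad \mu=\alpha-1+\frac ar,\qquad
\beta=\beta_{r,\mu}=r\alpha\left(\mu-\frac\alpha2+\frac32\right),
\]
so that $0\leq a<r$. The \emph{deficiency} of a sheaf $E$ with this rank and slope is $\delta=\beta-h^0(E)$. A \emph{Steiner bundle} of rank $r$ and degree $c\geq0$ is a vector bundle $S$ with a resolution
\[
0\to\OO(-1)^{c}\to\OO^{c+r}\to S\to0 .
\]
The following statement combines \cite[Theorems 1.1, 4.1 and 6.1, Corollary 5.6]{CHR}.

\begin{theorem}[Theorems \ref{thm-bound}, \ref{thm-regular}, \ref{thm-max} and \ref{thm-alpha}]\label{thm-main}
Let $E$ be a $\mu$-semistable sheaf on $\PP^2$ of rank $r$, slope $\mu\geq0$ and deficiency $\delta$.
\begin{enumerate}
\item We have $h^0(E)\leq\beta$.
\item If $\delta<\alpha$, then $E$ is globally generated and $H^1(E)=0$.
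\item We have $\delta=0$ if and only if $E(1-\alpha)$ is a Steiner bundle.
\item If $\delta=\alpha$, then exactly one of the following holds.
\begin{enumerate}
\item $E$ is globally generated and $H^1(E)=0$.
\item $a>0$, and there is an exact sequence
\[0\to S(\alpha-1)\to E\to\OO_L(-b)\to0,\]
where $S$ is a Steiner bundle of rank $r$ and degree $a-1$, $L$ is a line, and $b=1+h^1(E)$.
\item $a=0$, and there is an exact sequence
\[0\to\OO(\alpha-1)^{r-1}\to E\to I_Z(\alpha-1)\to0,\]
where $Z$ is a finite scheme of length at least $\alpha$, collinear if $\mu>0$. If $E$ is Gieseker semistable, then $r=1$.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)}, global generation fails at every point of some line.
\end{enumerate}
\end{theorem}

The proof rests on the integer
\[
d(F)=r(F)+c_1(F)-h^0(F)+h^0(F(-1))
\]
and on two identities. If $S\subset F$ is the subsheaf generated by the global sections, they read
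\[
\delta=\sum_{t=0}^{\alpha-1}d(E(-t)),\qquad d(F)=d(S)+r(F/S)+c_1(F/S).
\]
For $F=E(-t)$ with $0\leq t<\alpha$, all the terms are nonnegative, which is the bound. If $\delta<\alpha$, some twist has $d=0$, and this forces it to be regular. If $\delta=\alpha$ and no twist has $d=0$, then every twist has $d=1$. The three terms of the second identity then give the three cases (a), (c) and (b).

\begin{remark}
Several ingredients come from \cite{CHR}. That paper makes repeated use of the subsheaf $S$ and of restriction to a line. For a bundle generated in codimension $1$, the proof of \cite[Proposition 4.7]{CHR} shows that the deficiency drops by $h^1(E(-1))-h^1(E)$ under twisting. It then controls this number by moving the line, an idea credited there to Le Potier \cite{LP80}. Our Lemma \ref{lem-gg} is that argument.

The simplification comes from applying it to $S$ in place of $E$, and transferring the conclusion by the second identity. No generation property of $E$ has to be known beforehand. This removes the inductions on the rank and on $\alpha$, the preliminary estimates for generic generation and generation in codimension $1$, the Beilinson spectral sequence, and the induction on the singularities of $E$. It also removes the appeal to Dr\'ezet's classification in the case of equality. Beyond elementary properties of slopes and cohomology, we use only Mumford's theorem on regular sheaves and the codimension of the set of matrices of nonmaximal rank.
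\end{remark}

\begin{remark}
We know of no earlier proof of Theorem \ref{thm-main} other than the original one. Wang \cite{Wang} uses the theorem to study deficiencies up to $2\alpha$, and extends its vanishing statement to some unstable sheaves by following the steps of \cite{CHR}. Raha \cite{Raha} proves an analogous bound on the quadric surface. Xu and Zhuang \cite[Theorem 1.2]{XZ} bound $h^0$ on any normal projective variety. On $\PP^2$ their bound is $r\binom{\mu+2}{2}$, which exceeds $\beta$ unless $\mu$ is an integer.
\end{remark}

\subsection{Brill--Noether loci}
Write $M(r,\mu,\chi)$ for the moduli space of Gieseker semistable sheaves with rank $r$, slope $\mu$ and Euler characteristic $\chi$. Let $B^k$ be the closure in it of the set of stable sheaves with $h^0\geq k$. By Theorem \ref{thm-main}(2), no jumping occurs for $k>\beta-\alpha$ (Corollary \ref{cor-BN}). For $k=\beta-\alpha$, the answer involves the golden ratio $\varphi$ and the quotients of Fibonacci numbers
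\[
\rho_0=\frac01,\quad\rho_1=\frac12,\quad\rho_2=\frac35,\quad\rho_3=\frac8{13},\quad\ldots,
\]
which increase to $\varphi-1$.

\begin{theorem}[\S\ref{ssec-exist} and \S\ref{ssec-dim}]\label{thm-BN}
Suppose $0<a<r$ and $\chi<\beta-\alpha$, and let $B=B^{\beta-\alpha}\subset M(r,\mu,\chi)$.
\begin{enumerate}
\item If $\frac ar>\varphi-1$, then $B\neq\emptyset$.
\item If $\frac ar<\varphi-1$, let $i$ be the least index with $\frac{a-1}r\leq\rho_i$.
\begin{enumerate}
\item If $\frac ar\leq\rho_i$, then $B=\emptyset$.
\item If $\frac ar>\rho_i$ and $\chi\leq\beta-r+2$, then $B\neq\emptyset$.
\end{enumerate}
\item If $B\neq\emptyset$, then $B$ is irreducible of codimension
\[r(\beta-\alpha-\chi)+c_1-1.\]
This equals the expected codimension $(\beta-\alpha)(\beta-\alpha-\chi)$ if $c_1=1$, or if $\alpha=1$ and $\chi=\beta-2$. Otherwise it is smaller.
\end{enumerate}
\end{theorem}

\begin{remark}
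This is \cite[Theorem 1.8]{CHR}, except that there (2b) assumes $\chi\ll0$ and the codimension is computed only for $\frac{a-1}r>\varphi-1$. The case $c_1=1$ goes back to \cite{GLL}. We keep from \cite{CHR} the construction for (1), the obstruction for (2a), and the parameter space for (3).

The long part of the original proof is (2b). It passes through an eight-step criterion for the semistability of an extension, and then chooses an extension class with no relations of low degree \cite[Proposition 6.7 and Lemma 6.8]{CHR}. Proposition \ref{prop-stable} shows directly that excluding \emph{constant} relations gives $\mu$-stability. Wang \cite[Theorem 3.1]{Wang} proves $\mu$-semistability for more general extensions of sufficiently negative torsion sheaves, by restriction to elliptic curves.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec-prelim} lists the facts that we quote. The bound is proved in \S\ref{sec-bound}. Sections \ref{sec-gg} and \ref{sec-steiner} treat $\delta<\alpha$ and $\delta=0$. In \S\ref{sec-alpha} we treat $\delta=\alpha$ and prove Theorem \ref{thm-BN}. No result of \cite{CHR} is assumed.

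\section{Preliminaries}\label{sec-prelim}

This section fixes conventions and records the standard results we need; see \cite{HL,LP97} for background. We work with coherent sheaves on $\PP^2$ over $\CC$. We regard $c_1$ as an integer and call it the degree.

\subsection{Stability}
For a torsion-free sheaf $F$, let $\mumax(F)$ and $\mumin(F)$ be the largest and smallest Harder--Narasimhan slopes. If $\mumax(F)<0$, then $H^0(F)=0$. Torsion sheaves have nonnegative degree, so every quotient $Q$ of $F$ satisfies
\begin{equation}\label{eq-quot}
c_1(Q)\geq\mumin(F)\,r(Q).
\end{equation}
A sheaf of rank $0$ and degree $0$ has finite length. The double dual $F^{**}$ is a vector bundle with the same $\mumax$ as $F$, and $F^{**}/F$ has finite length.

The word \emph{stable} alone means Gieseker stable. A $\mu$-stable sheaf is stable, the automorphisms of a stable sheaf are scalars, and stability is open in flat families. At a stable sheaf $E$, the space $M(r,\mu,\chi)$ is smooth of dimension $1-\chi(E,E)$.

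\subsection{Regularity}
A sheaf $F$ is \emph{regular} if $H^1(F(-1))=H^2(F(-2))=0$. By Mumford's theorem \cite[Lecture 14]{Mumford}, if $F$ is regular, then $F$ is globally generated and $F(1)$ is regular. In particular, $F(t)$ then has no higher cohomology for $t\geq-1$. The resolution of a Steiner bundle $S$ shows that $S$ is regular and that $S(-1)$ has no cohomology at all.

\subsection{General Steiner bundles}
The next result goes back to work of Dr\'ezet \cite{Drezet}. See \cite[Theorem 5.1]{CHS} for (1) and \cite{Brambilla} for (2). It is also an input to \cite{CHR}, and we use it only for Theorem \ref{thm-BN}.

\begin{theorem}\label{thm-quoted}
Let $r\geq2$ and $0\leq c<r$. The cokernel $S$ of a general map $\OO(-1)^c\to\OO^{c+r}$ is a Steiner bundle with the following properties.
\begin{enumerate}
\item If $\frac cr>\varphi-1$, then $S$ is $\mu$-stable.
\item If $\frac cr<\varphi-1$ and $i$ is the least index with $\frac cr\leq\rho_i$, then $S\cong\Phi_{i-1}^{\oplus p}\oplus\Phi_i^{\oplus q}$ with $p\geq0$ and $q>0$. Here $\Phi_j$ is a stable Steiner bundle of slope $\rho_j$, and the first summand is absent if $i=0$.
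\end{enumerate}
\end{theorem}

\section{The upper bound}\label{sec-bound}

Here we write the deficiency as a sum of nonnegative terms. For any sheaf $F$, set
\[
\ell(F)=r(F)+c_1(F),\qquad d(F)=\ell(F)-h^0(F)+h^0(F(-1)).
\]
The function $\ell$ is additive in exact sequences, and Riemann--Roch gives $\ell(F)=\chi(F)-\chi(F(-1))$. If $E$ has rank $r$ and slope $\mu\geq0$, then
\begin{equation}\label{eq-beta}
\beta=\sum_{t=0}^{\alpha-1}r(\mu-t+1)=\sum_{t=0}^{\alpha-1}\ell(E(-t))=\chi(E)-\chi(E(-\alpha)).
\end{equation}

\begin{lemma}\label{lem-gg}
Let $S$ be torsion-free and globally generated. Then $d(S)\geq0$. If $d(S)\leq1$, then $H^1(S)=0$, and if $d(S)=0$, then $S$ is regular.
\end{lemma}

\begin{proof}
As $S$ is a quotient of a trivial bundle, $H^2(S(t))=0$ for $t\geq-2$, and $H^1(S|_L)=0$ for every line $L$. The first vanishing gives
\[d:=d(S)=h^1(S(-1))-h^1(S).\]
For a nonzero linear form $x$ with zero locus $L$, the sequence
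\[0\to S(-1)\xrightarrow{x}S\to S|_L\to0\]
is exact because $S$ is torsion-free. So $x\colon H^1(S(-1))\to H^1(S)$ is surjective, and $d\geq0$.

Suppose $q=h^1(S)>0$. The $q\times(q+d)$ matrices of rank less than $q$ form an irreducible closed cone of codimension $d+1$. We have just found a linear map from $H^0(\OO(1))=\CC^3$ to this space of matrices under which the preimage of the cone is $\{0\}$. Hence $d+1\geq3$. Therefore $d\leq1$ implies $h^1(S)=0$, and then $h^1(S(-1))=d$. If $d=0$, it follows that $S$ is regular.
\end{proof}

The \emph{evaluation sequence} of a torsion-free sheaf $F$ is
\[0\to S\to F\to Q\to0,\]
where $S$ is the image of $H^0(F)\otimes\OO\to F$. We allow $S=0$.

\begin{lemma}\label{lem-split}
We have $d(F)=d(S)+\ell(Q)$. If $\mumin(F)\geq-1$, both terms on the right are nonnegative.
\end{lemma}

\begin{proof}
Any map from $\OO$ or $\OO(1)$ to $F$ has globally generated image, so it factors through $S$. Thus $H^0(S)=H^0(F)$ and $H^0(S(-1))=H^0(F(-1))$, and the formula follows from the additivity of $\ell$. The signs are given by Lemma \ref{lem-gg} and \eqref{eq-quot}.
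\end{proof}

The bound follows, in the generality of \cite[Corollary 3.3]{CHR}.

\begin{theorem}\label{thm-bound}
Let $E$ be torsion-free of slope $\mu\geq0$, with $\mumin(E)\geq\alpha-2$ and $\mumax(E)<\alpha$. Then
\begin{equation}\label{eq-delta}
\delta=d(E)+d(E(-1))+\cdots+d(E(1-\alpha)),
\end{equation}
and each of these $\alpha$ terms is nonnegative. In particular, $h^0(E)\leq\beta$.
\end{theorem}

\begin{proof}
By \eqref{eq-beta}, the sum telescopes to $\beta-h^0(E)+h^0(E(-\alpha))$, and $H^0(E(-\alpha))=0$ since $\mumax(E)<\alpha$. Lemma \ref{lem-split} applies to each term.
\end{proof}

\begin{remark}
For any torsion-free $F$ of rank $r$ with $\mumax(F)\geq0$, the two lemmas give
\[h^0(F)-h^0(F(-1))\leq\ell(S)\leq r(\mumax(F)+1).\]
Summing over twists gives $h^0(F)\leq\beta_{r,\mumax(F)}$, which is \cite[Theorem 3.1]{CHR}.
\end{remark}

\section{Regularity and global generation}\label{sec-gg}

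We next determine what it means for a term of \eqref{eq-delta} to be $0$ or $1$.

\begin{proposition}\label{prop-small}
Let $F$ be torsion-free with $\mumin(F)>-1$ and $d(F)\leq1$, and let $0\to S\to F\to Q\to0$ be its evaluation sequence. Then one of the following holds.
\begin{enumerate}
\item $d(F)=0$ and $F$ is regular.
\item $d(F)=1$, $F$ is globally generated, and $H^1(F)=0$.
\item $d(F)=1$, $S$ is regular, $\ell(Q)=1$, and $H^0(Q)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-split}, $d(S)$ and $\ell(Q)$ are nonnegative with sum $d(F)\leq1$. Lemma \ref{lem-gg} gives $H^1(S)=0$. Since $H^0(S)=H^0(F)$, we get $H^0(Q)=0$.

If $\ell(Q)=1$, then $d(S)=0$ and (3) holds by Lemma \ref{lem-gg}. If $\ell(Q)=0$, then \eqref{eq-quot} forces $r(Q)=c_1(Q)=0$. So $Q$ has finite length and no sections, which means that $Q=0$. Now $F=S$, and Lemma \ref{lem-gg} gives (1) or (2).
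\end{proof}

\begin{theorem}\label{thm-regular}
Let $E$ be torsion-free of slope $\mu\geq0$, with $\mumin(E)>\alpha-2$ and $\mumax(E)<\alpha$. If some term of \eqref{eq-delta} is zero, in particular if $\delta<\alpha$, then $E$ is regular. Hence $E$ is globally generated and $H^1(E)=0$.
\end{theorem}

\begin{proof}
If $d(E(-t))=0$ with $0\leq t<\alpha$, then $E(-t)$ is regular by Proposition \ref{prop-small}, and therefore so is $E$.
\end{proof}

\begin{corollary}\label{cor-BN}
Let $\mu\geq0$, $k>\beta-\alpha$ and $E\in M(r,\mu,\chi)$. Then $h^0(E)\geq k$ if and only if $\chi\geq k$, and in that case $h^0(E)=\chi$.
\end{corollary}

\begin{proof}
Serre duality and semistability give $H^2(E)=0$, so $h^0(E)\geq\chi$. If $h^0(E)\geq k$, equality holds by Theorem \ref{thm-regular}.
\end{proof}

\section{Steiner bundles and the case of equality}\label{sec-steiner}

Regularity also produces the Steiner resolution, together with local freeness.

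\begin{lemma}\label{lem-steiner}
A regular torsion-free sheaf $S$ with $\mumax(S)<1$ is a Steiner bundle.
\end{lemma}

\begin{proof}
We have $H^0(S^{**}(-1))=0$ and $H^1(S(-1))=0$. So the finite length sheaf $(S^{**}/S)(-1)$ has no sections, and $S$ is locally free. Let $r$ and $c$ be its rank and degree. Since $S(-1)$ has no cohomology, $h^0(S)=\chi(S)=\ell(S)=c+r$. Consider the evaluation map and its kernel:
\[0\to K\to\OO^{c+r}\to S\to0.\]
Here $H^1(K)=0$ and $H^2(K(-1))\cong H^1(S(-1))=0$, so $K(1)$ is regular. Thus $K(1)$ is a globally generated bundle of rank $c$ and degree $0$, and such a bundle is trivial.
\end{proof}

\begin{theorem}\label{thm-max}
Let $E$ be torsion-free of slope $\mu\geq0$, with $\mumin(E)>\alpha-2$ and $\mumax(E)<\alpha$. Then $h^0(E)=\beta$ if and only if $E(1-\alpha)$ is a Steiner bundle.
\end{theorem}

\begin{proof}
If $\delta=0$, then $d(E(1-\alpha))=0$ by Theorem \ref{thm-bound}. So $E(1-\alpha)$ is regular by Proposition \ref{prop-small}, and Lemma \ref{lem-steiner} applies. Conversely, if $E(1-\alpha)$ is a Steiner bundle, then $h^0(E)=\chi(E)$ and $\chi(E(-\alpha))=0$. Hence $h^0(E)=\beta$ by \eqref{eq-beta}.
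\end{proof}

\section{Sheaves of deficiency $\alpha$}\label{sec-alpha}

\subsection{Classification}
To finish the proof of Theorem \ref{thm-main}, it remains to identify the quotient $Q$ in case (3) of Proposition \ref{prop-small}.

\begin{theorem}\label{thm-alpha}
A $\mu$-semistable sheaf $E$ of slope $\mu\geq0$ and deficiency $\alpha$ is as described in Theorem \ref{thm-main}{\rm(4)}.
\end{theorem}

\begin{proof}
If a term of \eqref{eq-delta} is zero, then (a) holds by Theorem \ref{thm-regular}. So assume that every term is $1$, and apply Proposition \ref{prop-small} to $F=E(1-\alpha)$, which has slope $\frac ar\in[0,1)$. If $F$ is globally generated and $H^1(F)=0$, then $F(t)$ is regular for all $t\geq1$, and again (a) holds.

Otherwise $S$ is regular, $\ell(Q)=1$ and $H^0(Q)=0$. In particular, $Q$ has no nonzero subsheaf of finite length. By Lemma \ref{lem-steiner}, $S$ is a Steiner bundle, possibly zero. As $S(t)$ has no higher cohomology for $t\geq-1$, we have $d(Q(t))=d(F(t))$ for $t\geq0$. Thus
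\begin{equation}\label{eq-Q}
h^0(Q(t))-h^0(Q(t-1))=\ell(Q(t))-1=t\,r(Q)\qquad(0\leq t<\alpha).
\end{equation}
By \eqref{eq-quot}, $c_1(Q)\geq\frac ar\,r(Q)\geq0$, so there are two cases.

\emph{Case 1: $r(Q)=0$ and $c_1(Q)=1$.} Then $S$ has rank $r$ and degree $a-1$, so $a>0$. The sheaf $Q$ is pure of dimension $1$ and has degree $1$, so it is a line bundle on a line $L$. Write $Q(\alpha-1)=\OO_L(-b)$. By \eqref{eq-Q} this sheaf has no sections. Hence $E$ is not generated at any point of $L$, and $h^1(E)=h^1(\OO_L(-b))=b-1$. This is (b).

\emph{Case 2: $r(Q)=1$ and $c_1(Q)=0$.} Then $a=0$, and $S\cong\OO^{r-1}$ since it is a Steiner bundle of degree $0$. If $T\subset Q$ is the torsion subsheaf, then $c_1(Q/T)\geq0$ by \eqref{eq-quot}. So $T$ has finite length and is zero. Thus $Q\cong I_Z$ for a finite scheme $Z$, and \eqref{eq-Q} gives
\[h^0(I_Z(t))=\binom{t+1}2=h^0(\OO(t-1))\qquad(0\leq t<\alpha).\]
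Taking $t=\alpha-1$, we see that $Z$ imposes $\alpha$ conditions on forms of degree $\alpha-1$, so its length is at least $\alpha$. If $\alpha=1$, then $I_Z$ has no sections. If $\alpha\geq2$, then $t=1$ shows that $Z$ lies on a line, and $t=\alpha-1$ shows that every section of $I_Z(\alpha-1)$ vanishes on that line. Either way, global generation of $E$ fails along a line. Finally, if $r\geq2$, the subsheaf $\OO(\alpha-1)$ violates Gieseker semistability because $Z\neq\emptyset$. This is (c).
\end{proof}

\begin{remark}
Case (c) occurs in every rank, for example for $\OO^{r-1}\oplus I_p$. So the summary in \cite[Theorem 1.7]{CHR}, which lists only (a) and (b) for $r\geq2$, should be read with $a>0$ or with $E$ Gieseker semistable, as in \cite[Theorem 6.1]{CHR}.
\end{remark}

\subsection{Existence}\label{ssec-exist}
From now on $0<a<r$, and we put $n=\beta-\chi>\alpha$. By \eqref{eq-beta}, a sheaf $E$ has invariants $(r,\mu,\chi)$ exactly when $F=E(1-\alpha)$ has rank $r$, degree $a$ and $\chi(F(-1))=-n$. If such an $E$ is stable and $h^0(E)\geq\beta-\alpha$, then $H^1(E)\neq0$. Theorem \ref{thm-main} then gives an exact sequence
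\begin{equation}\label{eq-ext}
0\to S\to F\to\OO_L(-n)\to0,
\end{equation}
with $S$ a Steiner bundle of rank $r$ and degree $a-1$. Conversely, for any such sequence, $E=F(\alpha-1)$ has invariants $(r,\mu,\chi)$ and $h^0(E)\geq h^0(S(\alpha-1))=\beta-\alpha$. So we must find the stable extensions \eqref{eq-ext}.

Let $S(L)\supset S$ be the sheaf of sections of $S$ with at most a simple pole along $L$. A nonzero element $e\in H^0(S(n+1)|_L)$ gives an injection
\[\OO_L(-n)\to S(1)|_L\cong S(L)/S.\]
Let $F_e\subset S(L)$ be the preimage of its image. This is a torsion-free extension \eqref{eq-ext}. Every torsion-free extension $F$ arises in this way: the equation of $L$ annihilates $F/S$, so $S\subset F\subset S(L)$.

\begin{proposition}\label{prop-stable}
If $\mumax(S)<\frac ar$ and $n+2\geq r$, then $F_e$ is $\mu$-stable for a suitable $e$.
\end{proposition}

\begin{proof}
The bundle $S|_L$ is globally generated of slope less than $1$. So it is the direct sum of $\OO_L^m$, with $1\leq m\leq r$, and of line bundles of positive degree. Since $h^0(\OO_L(n+1))=n+2\geq m$, we can choose $e$ so that its $m$ components in $H^0(\OO_L(n+1))$ are linearly independent. Then no nonzero map $S|_L\to\OO_L$ annihilates $e$.

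Suppose $F=F_e$ is not $\mu$-stable. Choose a saturated subsheaf $K$ with $0<r(K)<r$ and $\mu(K)\geq\frac ar$. Then $V=(F/K)^{**}$ is a nonzero bundle of slope at most $\frac ar<1$. Let $\pi\colon S\to V$ be the restriction of the natural map $F\to V$.

Since $\mumax(S)<\mu(K)$, the sheaf $K$ has nonzero image in $F/S=\OO_L(-n)$. So $F/(S+K)$ has finite length, and $\pi$ is surjective away from finitely many points. The induced map $S(L)\to V(L)$ agrees with $F\to V$ away from $L$, so it restricts to that map on $F$. Therefore $S(L)/S\to V(L)/V$ annihilates $F/S$, which says that $\pi|_L$ annihilates $e$.

As $\mu(V)<1$, the bundle $V|_L$ has a line bundle summand of degree at most $0$, and so it has a nonzero map to $\OO_L$. Compose this map with the generically surjective map $\pi|_L$. The result is a nonzero map $S|_L\to\OO_L$ that annihilates $e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-BN}{\rm(1)} and {\rm(2)}]
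(1) By Theorem \ref{thm-quoted} there is a $\mu$-stable Steiner bundle $G$ of rank $r$ and degree $a$. Its restriction to a line $L$ is globally generated of slope less than $1$, so there is a surjection $G\to\OO_L$. Let $F\subset G$ be the preimage of a subsheaf $\OO_L(-n)\subset\OO_L$. It has colength $n$ in $G$, so it is $\mu$-stable with the required invariants. The sheaf $F(\alpha-1)$ contains the kernel of $G(\alpha-1)\to\OO_L(\alpha-1)$, and so has at least $\beta-\alpha$ sections.

(2a) By Theorem \ref{thm-quoted}, $\Hom(\Phi_i,S)\neq0$ for the general Steiner bundle $S$ of rank $r$ and degree $a-1$. By semicontinuity this holds for all of them. So any $F$ as in \eqref{eq-ext} receives a nonzero map from the stable bundle $\Phi_i$. But $\mu(\Phi_i)\geq\mu(F)$ and $\chi(\Phi_i(-1))=0>\chi(F(-1))$, so $\Phi_i$ has strictly larger reduced Hilbert polynomial than $F$. Hence $F$ is not semistable.

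(2b) A general $S$ has $\mumax(S)=\rho_i<\frac ar$ by Theorem \ref{thm-quoted}, and the hypothesis on $\chi$ says that $n+2\geq r$. Apply Proposition \ref{prop-stable}.
\end{proof}

\begin{remark}
The bound on $\chi$ in (2b) is optimal for $a=1$. In that case $S=\OO^r$. If $n+2<r$, the components of $e$ satisfy a linear relation, which gives a destabilizing map $F_e\to\OO$. We do not claim optimality for $a>1$.
\end{remark}

\subsection{Irreducibility and dimension}\label{ssec-dim}
We count parameters with the matrix that presents $S$, so that $S$ need not be stable.

\begin{proof}[Proof of Theorem \ref{thm-BN}{\rm(3)}]
Put $c=a-1$. Let $U\subset\Hom(\OO(-1)^c,\OO^{c+r})$ be the open set of maps $A$ that are injective on every fiber, and let $S_A$ be the cokernel of $A$. For every line $L$, the bundle $S_A|_L$ is globally generated, so
\[h^0(S_A(n+1)|_L)=r(n+2)+c.\]
The triples $(A,L,[e])$ therefore form a projective bundle $X$ over $U\times\PP^{2*}$, with
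\[\dim X=3c(c+r)+r(n+2)+c+1,\]
and the sheaves $F_e$ form a flat family on $X$. By \S\ref{ssec-exist}, the open set $X^s$ where $F_e$ is stable maps onto the set of stable sheaves in $B$. Hence $B$ is irreducible.

The group $\Gamma=\GL_c\times\GL_{c+r}$ acts on $X$ by change of bases. The sheaf $F_e$ determines $S_A$ as the subsheaf generated by its sections, and $L$ as the support of the quotient. Moreover, an isomorphism of Steiner bundles lifts uniquely to their resolutions, since $\OO^{c+r}=H^0(S_A)\otimes\OO$. So the isomorphisms between two members of the family correspond bijectively to the elements of $\Gamma$ that carry one triple to the other. The nonempty fibers of $X^s\to B$ are thus $\Gamma$-orbits with stabilizer $\Aut(F_e)=\CC^*$, and
\[\dim B=\dim X-\dim\Gamma+1=c^2+cr-r^2+r(n+2)+c+2.\]
In the Grothendieck group, $[F]=(a+r)[\OO]-a[\OO(-1)]-n[\OO_p]$, so
\[\dim M(r,\mu,\chi)=1-\chi(F,F)=a^2+ar-r^2+2rn+1.\]
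Put $k=\beta-\alpha$ and $j=k-\chi=n-\alpha\geq1$. Subtracting, we find that the codimension of $B$ is $r(n-1)+a-1=rj+c_1-1$.

By \eqref{eq-beta}, $k=\sum_{t=0}^{\alpha-1}(\ell(E(-t))-1)$, and every term is positive. So $k=r+c_1-1+\epsilon$, where $\epsilon\geq0$ vanishes exactly when $\alpha=1$. The expected codimension $kj$ exceeds the actual one by
\[kj-(rj+c_1-1)=(c_1-1)(j-1)+\epsilon j.\]
This is nonnegative. It is zero exactly when $c_1=1$ (which forces $\alpha=1$) or $\alpha=j=1$.
\end{proof}

\end{document}
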